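\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}{Condition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\AS}{\mathfrak A}
\newcommand{\BB}{\mathfrak B}
\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
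\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\begin{document}
\title{Poincar\'e Duality for Noncommutative Spin Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{PRS} Poincar\'e duality was dropped from the conditions for a noncommutative manifold in favour of a Morita equivalence, an exchange known to be harmless only for commutative algebras. We prove that for an arbitrary unital algebra the remaining conditions imply Poincar\'e duality in $KK$-theory, provided the spinors have their classical multiplicity. We also show that the algebra is nuclear, and that the proviso cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the place of Poincar\'e duality among the conditions which define a noncommutative manifold. Connes' list, \cite{C1}, asks that a spectral triple $(\A,\HH,\D)$ be finitely summable, regular, finite, real, orientable and of first order. It then asks in addition that the $K$-homology class of $\D$ induce a duality. Pask, Rennie and Sims, \cite{PRS}, leave out this last requirement and use instead Plymen's description of spin$^c$ structures by Morita equivalences, \cite{P}.

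For commutative algebras the exchange is discussed in \cite{RV}. It is justified by Connes' reconstruction theorem, \cite{C2}, and Kasparov's duality theorem for manifolds, \cite{K}. For noncommutative algebras there is no manifold to appeal to, and duality has been established for one class of examples at a time: noncommutative tori, \cite{C}, isospectral deformations, \cite{CL}, and crossed products by proper actions, \cite{EEK}. The reconstruction theorem of \cite{Ca} concerns deformations of commutative triples, the general theory of \cite{LRV} relates different fundamental classes to one another, and the triples built from ergodic actions in \cite{GG} come without a duality theorem. To our knowledge it has been open whether duality has to be postulated.

We prove that it does not. Suppose that a unital spectral triple of dimension $p\ge1$ satisfies the dimension, regularity, finiteness, first order, reality, orientability and spin$^c$ conditions, in the form recalled in Section~\ref{sec:cond}. Suppose also that $\HH$ has multiplicity $2^{[p/2]}$ over the weak closure of $\A$, which is the hypothesis under which Connes characterises spin$^c$ manifolds in \cite[Theorem 1.2]{C2}. Then the $C^*$-closure $A$ of $\A$ is nuclear, and $[\D]\in KK^p(A\otimes A^{op},\C)$ is a Poincar\'e duality class (Theorem~\ref{main} and Corollary~\ref{maincor}). Nothing is assumed about the centre of $\A$, no group acts, and no Clifford relations are imposed. The Morita condition cannot replace the multiplicity: we end with a triple which satisfies all nine conditions of \cite{PRS} and for which duality fails.

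The inverse of $[\D]$ should be the Thom class of the diagonal, so the task is to find a neighbourhood of the diagonal when there are no points. We extract from the orientation cycle an element $\kappa$ which behaves like Clifford multiplication by $x-y$. Its existence forces a Weyl law in operator norm. It also forces the heat kernels, viewed as elements of $A\otimes A^{op}$, to multiply asymptotically like Gaussians, and these Gaussians define the inverse class. The product of the two classes is then computed as the index of a harmonic oscillator. This last step is modelled on the proof of Bott periodicity in \cite{HKT,HG} and on Witten's supersymmetric counting, \cite{W}. The idea of commuting $\D$ through the orientation cycle occurs in \cite{C2}, and our proof of nuclearity is a relative of the hypertrace argument of \cite{C3}.

We treat unital, type I triples, with an orientation cycle having coefficients in $\A$, as do the cycles constructed in \cite{PRS}. We make no claim about nonunital triples or about cycles with coefficients in $\A\otimes\A^{op}$.

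\section{Background on Duality and Regular Spectral Triples}

\subsection{Poincar\'e Duality}

Tensor products of $C^*$-algebras are minimal.

\begin{defn}
Let $A$ be a separable $C^*$-algebra. A class $\mu\in KK^p(A\otimes A^{op},\C)$ is a fundamental class if there are $\beta,\beta'\in KK^p(\C,A\otimes A^{op})$ with
$$\beta\otimes_A\mu=1_{A^{op}},\qquad \beta'\otimes_{A^{op}}\mu=1_A.$$
\end{defn}

In this case the product with $\mu$ is an isomorphism from $KK^j(C,A\otimes C')$ to $KK^{j+p}(A^{op}\otimes C,C')$ for all separable $C,C'$; see \cite[VI.4.$\beta$]{C} and \cite{KPW}.

We compute in $E$-theory, \cite{CH,HG}. The natural map $KK(C,C')\to E(C,C')$ respects products, and is bijective when $C$ is nuclear. Write $\AS(C)$ for the algebra of bounded continuous $C$-valued functions of $\hbar\in(0,1]$, modulo those which tend to zero as $\hbar\to0$. A graded homomorphism $C_0(\R)\hat\otimes C\to\AS(C')$ defines an element of $E(C,C')$. The product of two elements is obtained by composing lifts, with the parameter of the second running sufficiently fast, after applying the comultiplication
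\begin{equation}\label{comult}
F_0\mapsto F_0\otimes F_0,\qquad F_1\mapsto F_1\otimes F_0+F_0\otimes F_1 .
\end{equation}
Here $F_0(x)=e^{-x^2}$ and $F_1(x)=xe^{-x^2}$ are the generators of $C_0(\R)$.

\subsection{Pseudodifferential Operators}

Let $\Delta_1,\Delta_2$ be self-adjoint operators, bounded below, on Hilbert spaces $\HH_1,\HH_2$. Let $\HH_i^s$ be the Sobolev spaces for which $\Delta_i$ has order two. For $T:\HH_1^\infty\to\HH_2^\infty$ put $\nabla(T)=\Delta_2T-T\Delta_1$. We write $T\in\Op^m$ if $\nabla^k(T)$ is bounded from $\HH_1^{s+m+k}$ to $\HH_2^s$ for all $s\in\R$ and $k\ge0$. Orders add under composition and are preserved by adjoints, and $\nabla$ raises the order by one.

If $\Delta_1=\Delta_2=\D^2$, then $\D\in\Op^1$, and $\Op^0$ is the smooth domain of $\delta=[|\D|,\cdot]$; see \cite{CM,CPRS,C2}. Adding a symmetric element of $\Op^1$ to $\Delta_i$ does not change the Sobolev spaces. It does not change the classes $\Op^m$ either, since for $T\in\Op^m$ it alters $\nabla(T)$ by an element of $\Op^{m+1}$.

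In formulae, $\Delta$ denotes the reference operator of the space at hand, which we now take to be positive. For $0<t\le1$ we call $\|(1+t\Delta)^{s/2}\xi\|$ the $t$-Sobolev norms. An element of $\Op^m$, $m\ge0$, lowers their index by $m$ and has norm $O(t^{-m/2})$ in doing so.

\begin{defn}
A family of operators $Z_t$ belongs to $S^r_k$ if
$$\|(1+t\Delta)^{k/2}Z_t(1+t\Delta)^{k/2}\|=O(t^{r/2}).$$
We put $S^r=\bigcap_kS^r_k$.
\end{defn}

\begin{lemma}\label{duhamel}
Let $P\in\Op^m$, $m\geq0$. Then $PS^r$ and $S^rP$ lie in $S^{r-m}$, the commutators $[e^{-t\Delta},P]$ and $[t\Delta e^{-t\Delta},P]$ lie in $S^{1-m}$, and
$$[e^{-t\Delta},P]+t\nabla(P)e^{-t\Delta}\in S^{2-m}.$$
\end{lemma}

\begin{proof}
Use Duhamel's formula $[e^{-t\Delta},P]=-\int_0^te^{-s\Delta}\nabla(P)e^{-(t-s)\Delta}ds$. One of the two exponentials is uniformly in $S^0$, and the other contracts each $t$-Sobolev norm. For the last assertion apply the formula again to $\nabla(P)$.
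\end{proof}

\section{Conditions for Noncommutative Spin Manifolds}\label{sec:cond}

Fix an integer $p\ge1$ and a spectral triple $(\A,\HH,\D)$, with $\A$ unital and faithfully represented. The triple has a grading $\Gamma$ if $p$ is even, and we put $\Gamma=1$ if $p$ is odd. Write $A$ for the norm closure of $\A$, and
$$\Delta=\D^2,\qquad E=\bigcap_m\dom\D^m,\qquad da=i[\D,a].$$

\begin{cond}[Dimension]\label{c1}
The triple is $(p,\infty)$-summable.
\end{cond}

\begin{cond}[Reality and First Order]
There is an antiunitary $J$ with $J^2=\pm1$, $J\D J^{-1}=\pm\D$ and $J\Gamma J^{-1}=\pm\Gamma$, such that $b^{op}=Jb^*J^{-1}$ commutes with $a$ and $[\D,a]$ for all $a,b\in\A$.
\end{cond}

\begin{cond}[Finiteness]
With $\xi b=b^{op}\xi$, the space $E$ is a finitely generated projective right $\A$-module. It has a Hermitian structure with $\la\xi,\eta\ra=\tau((\xi|\eta))$, where $\tau$ is a faithful tracial state on $A$.
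\end{cond}

In Connes' formulation $\tau$ is a multiple of the Dixmier trace functional.

\begin{cond}[Regularity]\label{c4}
The triple is $QC^\infty$, and $\A$ is complete in the $\delta$-topology, so that it is a Fr\'echet pre-$C^*$-algebra. Moreover every endomorphism of the right module $E$ lies in $\Op^0$.
\end{cond}

The last clause is the strong regularity of \cite{C2}. Lemma~\ref{strong} shows that it follows from the spin$^c$ condition of \cite{PRS}.

\begin{cond}[Orientability]\label{c5}
There is a Hochschild cycle $c=\sum a^0\otimes\cdots\otimes a^p\in Z_p(\A,\A)$ with $\sum a^0[\D,a^1]\cdots[\D,a^p]=\Gamma$.
\end{cond}

\begin{cond}[Multiplicity]\label{c6}
As a right module over the von Neumann algebra $A''$ of the trace $\tau$, the space $\HH$ has centre-valued dimension $2^{[p/2]}$.
\end{cond}

{\bf From now on we assume Conditions \ref{c1} to \ref{c5}.} Condition~\ref{c6} is used only in Section~\ref{sec:pd}.

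\subsection{The Bimodule Conditions}

Let $\LL$ and $\RR$ be the algebras of right-linear and of left-linear endomorphisms of $E$, with norm closures $L$ and $R$. Thus $\A,d\A\subset\LL$ and $\A^{op}\subset\RR$. For $\xi\in E$ define maps $L^2(A,\tau)\to\HH$ by
$$\rho_\xi a=\xi a,\qquad\lambda_\xi a=a\xi .$$
Then $\rho_\xi^*\eta=(\xi|\eta)$ and $\lambda_{J\xi}a=J\rho_\xi(a^*)$. So $J$ exchanges left and right, and each statement below has a mirror image. By the open mapping theorem, $\|\rho_\xi\|$ and $\|\lambda_\xi\|$ are bounded by a Sobolev norm of $\xi$.

Fix a finite frame $(\eta_j)$ for the right module $E$, and put $\zeta_j=J\eta_j$. Then
$$\sum\rho_{\eta_j}\rho_{\eta_j}^*=1=\sum\lambda_{\zeta_j}\lambda_{\zeta_j}^* .$$
The operators $\rho_\xi\rho_\eta^*$ span $\LL$, and the operators $\lambda_\xi\lambda_\eta^*$ span $\RR$. There are faithful traces $\tau_L(x)=\sum\la\eta_j,x\eta_j\ra$ on $L$ and $\tau_R(f)=\sum\la\zeta_j,f\zeta_j\ra$ on $R$.

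\begin{lemma}\label{Phi}
The positive map $\Phi:R\to A^{op}$, $\Phi(f)=\sum(\zeta_j|f\zeta_j)^{op}$, is $A^{op}$-bilinear. It satisfies $\Phi(\lambda_\xi\lambda_\eta^*)=(\eta|\xi)^{op}$, and $f\le C\Phi(f)$ for $f\ge0$. The element $z_0=\sum(\zeta_j|\zeta_j)$ is central and invertible in $\A$.
\end{lemma}

\begin{proof}
The formula follows from the frame identity. It implies bilinearity, because $b^{op}\lambda_\xi=\lambda_{\xi b}$. If $\xi=\sum\eta_jb_j$ with $b_j=(\eta_j|\xi)$, then $\lambda_\xi=\sum b_j^{op}\lambda_{\eta_j}$. So $\lambda_\xi\lambda_\xi^*\le C\sum(b_j^*b_j)^{op}=C(\xi|\xi)^{op}$, and the inequality follows. Finally $\Phi(1)=z_0^{op}$.
\end{proof}

In particular $E$ is a full module.

\begin{lemma}\label{strong}
Suppose the algebra $\mathcal C_\D(\A)$ generated by $\A$ and $[\D,\A]$ is dense in $L$, as the spin$^c$ condition of \cite{PRS} requires. Then the last clause of Condition~\ref{c4} follows from the other assumptions.
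\end{lemma}

\begin{proof}
The map $T\mapsto(T\eta_j)_j$ identifies $\LL$ with a summand of a finite sum of copies of the left module $E$. So $\LL$ is a finitely generated projective left $\A$-module. By Lemma~\ref{Phi}, which did not use the clause in question, the module norm is dominated by the operator norm. Since $\A$ is a pre-$C^*$-algebra, a small perturbation of a frame still generates $\LL$. Choosing the perturbation in $\mathcal C_\D(\A)$ gives $\LL=\mathcal C_\D(\A)\subset\Op^0$.
\end{proof}

We next transfer the Laplacian from $E$ to $\A$.

\begin{lemma}\label{scalar}
There is a positive self-adjoint operator $\Delta_0$ on $L^2(A,\tau)$, with compact resolvent and smooth domain $\A$, which commutes with the involution and for which $\rho_\xi,\lambda_\xi\in\Op^0$ for all $\xi\in E$.
\end{lemma}

\begin{proof}
The map $Ia=(\zeta_jz_0^{-1/2}a)_j$ is a right-linear isometry into a finite sum of copies of $\HH$. The projection $q=II^*$ has entries in $\LL\subset\Op^0$, so $q\Delta q+(1-q)\Delta(1-q)$ differs from $\Delta$ by an element of $\Op^1$. Hence $I^*\Delta I$ is self-adjoint, with compact resolvent and smooth domain $\A$. If we take it as reference operator then $I\in\Op^0$, and so $\rho_\xi=(\rho_\xi I^*)I\in\Op^0$.

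Put $\partial a=([\D,(z_0^{-1/2}a)^{op}]\zeta_j)_j$. Then $\partial-\D I\in\Op^0$, so $\Delta_0=\partial^*\partial$ differs from $I^*\Delta I$ by an element of $\Op^1$ and defines the same classes. We have $\|\partial a\|^2=\tau_R(f^*f)$ with $f=[\D,(z_0^{-1/2}a)^{op}]$. Replacing $a$ by $a^*$ replaces $f$ by $-f^*$, and $\tau_R$ is a trace. So $\Delta_0$ commutes with the involution. Conjugating by $J$ now gives $\lambda_\xi\in\Op^0$.
\end{proof}

Left and right multiplications on $\A$ are sums of operators $\rho_\xi^*\rho_\eta$ and $\lambda_\xi^*\lambda_\eta$, so they too lie in $\Op^0$. We fix an orthonormal basis $e_i=e_i^*\in\A$ with $\Delta_0e_i=\nu_ie_i$.

\subsection{The Orientation Condition}

We write $x\otimes y$ for $x\otimes y^{op}\in L\otimes L^{op}$. This element acts on operators by $(x\otimes y)\cdot T=xTy$. The next result provides our substitute for Clifford multiplication by the difference of two nearby points.

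\begin{prop}\label{kappa}
There is a finite sum $\kappa=\sum x_l\otimes y_l$, with $x_l\in\LL$ and $y_l\in\A$, and with $x_l$ odd if $p$ is even, such that

{\bf (a)} $\sum x_ly_l=\sum y_lx_l=0$;

{\bf (b)} $\sum x_l\nabla(y_l)-2i\D\in\Op^0+[\A,\Op^1]$;

{\bf (c)} $\sum x_l\,dy_l=-p$.

\noindent The adjoint $\kappa^*=\sum x_l^*\otimes y_l^*$ also satisfies {\bf (a)} and {\bf (b)}.
\end{prop}

\begin{proof}
For any Hochschild $(p-1)$-cochain $\psi$ with coboundary $b\psi$, the cycle condition gives
\begin{equation}\label{cob}
\sum a^0(b\psi)(a^1,\dots,a^p)=(-1)^p\sum[a^0\psi(a^1,\dots,a^{p-1}),a^p].
\end{equation}
Put $\omega=a^0da^1\cdots da^{p-1}$. Taking for $\psi$ the cocycle $da^1\cdots da^{p-1}$ shows that $\sum[\omega,a^p]=0$. Hence
$$\kappa=-p\,i^{-p}\sum(\Gamma\omega\otimes a^p-\Gamma\omega a^p\otimes1)$$
satisfies (a), and it satisfies (c) because $\sum\omega\,da^p=i^p\Gamma$.

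Write $\equiv$ for equality modulo $\Op^0+[\A,\Op^1]$. Let $P_j$ be the result of replacing $da^j$ by $\nabla(a^j)$ in $\sum a^0da^1\cdots da^p$. Take the graded commutator of this sum with $\D$. Since $\D\,da+da\,\D=i\nabla(a)$, we obtain
$$2(-1)^{p-1}i^p\,\Gamma\D\equiv i\sum_j(-1)^{j-1}P_j .$$
The cochain $a\mapsto\nabla(da)\in\Op^1$ has coboundary $(a,a')\mapsto-da\,\nabla(a')-\nabla(a)\,da'$. Insert it in the $j$-th place of $da^1\cdots da^{p-1}$ and apply \eqref{cob}. This gives $P_j+P_{j+1}\equiv0$. So $pP_p\equiv2i^{p-1}\Gamma\D$, which is (b).

Finally, (a) gives
$$\sum\nabla(y_l)x_l=-\sum y_l\nabla(x_l)\equiv-\sum\nabla(x_l)y_l=\sum x_l\nabla(y_l).$$
Taking adjoints proves (b) for $\kappa^*$.
\end{proof}

Let $\mathcal C^r$ be the space of families $\sum_j[a_j,Z_j]+Z_0$, with finitely many fixed $a_j\in\A$, and with $Z_j\in S^{r-1}$ and $Z_0\in S^r$.

\begin{cor}\label{kheat}
We have
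\begin{align}
\kappa\cdot e^{-t\Delta}+2it\D e^{-t\Delta}&\in\mathcal C^2,\label{k1}\\
\kappa\cdot(\D e^{-t\Delta})-i(p+2t\partial_t)e^{-t\Delta}&\in\mathcal C^1,\label{k2}
\end{align}
and \eqref{k1} also holds for $\kappa^*$.
\end{cor}

\begin{proof}
By (a) and Lemma~\ref{duhamel}, $\kappa\cdot e^{-t\Delta}=\sum x_l[e^{-t\Delta},y_l]$ equals $-t\sum x_l\nabla(y_l)e^{-t\Delta}$ modulo $S^2$. Now use (b). A term $t[a,P]e^{-t\Delta}$ with $P\in\Op^1$ differs from $[a,tPe^{-t\Delta}]$ by an element of $S^2$. This proves \eqref{k1}. Likewise, modulo $S^1$,
$$\kappa\cdot(\D e^{-t\Delta})=\sum x_l[\D,y_l]e^{-t\Delta}-t\sum x_l\D\nabla(y_l)e^{-t\Delta}.$$
The first sum is $ipe^{-t\Delta}$ by (c). In the second we may commute $\D$ to the right, since $[\D,\nabla(y)]=\nabla([\D,y])\in\Op^1$, and then use (b) as before.
\end{proof}

\subsection{The Analytic Conditions}

For operators on $\HH$ we define partial traces by
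$$\tr(|\xi\ra\la\eta|)=\lambda_\xi\lambda_\eta^*\in R,\qquad\tr'(|\xi\ra\la\eta|)=\rho_\xi\rho_\eta^*\in L,\qquad\tr_0=\Phi\circ\tr .$$
They satisfy $\Tr(fZ)=\tau_R(f\tr Z)$ for $f\in R$ and $\Tr(xZ)=\tau_L(x\tr'Z)$ for $x\in L$, and they are completely positive. The map $\tr$ is $R$-bilinear and vanishes on commutators with $A$. The map $\tr_0$ vanishes on commutators with $L$, since $\tr_0(|\xi\ra\la\eta|)=(\eta|\xi)^{op}$.

The same definitions apply with $\A$ in place of $E$, where they give $\tr(|a\ra\la b|)=(b^*a)^{op}$ and $\tr'(|a\ra\la b|)=ab^*$. Left-linear maps between the two modules can be taken outside $\tr$.

The eigenvalues of $\Delta$ grow at least polynomially, and $\|\lambda_\xi\|$ is bounded by a Sobolev norm. So for large $k$ the series for $\tr(1+\Delta)^{-k}$ converges in norm. By positivity, $\tr$ is then defined on all operators of sufficiently negative order.

\begin{prop}\label{weyl}
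{\bf (i)} For $k$ large and $Z\in S^r_k$, acting on $\HH$ or on $L^2(A,\tau)$, we have $\|\tr Z\|=O(t^{(r-p)/2})$.

{\bf (ii)} There is a positive invertible element $z$ in the centre of $A$ such that, in norm as $t\to0$,
$$t^{p/2}\tr e^{-t\Delta}\to z,\qquad2t^{1+p/2}\tr(\Delta e^{-t\Delta})\to pz,\qquad t^{p/2}\sum e^{-t\nu_i}e_i^2\to z .$$
\end{prop}

\begin{proof}
Put $w_t=(1+t\Delta)^{-k}$. The proof of \eqref{k2} applies to $w_t$, with the resolvent identity in place of Duhamel's formula. Each commutator with $w_t$ gains a resolvent, and we obtain
$$\kappa\cdot(\D w_t)=i(p+2t\partial_t)w_t+\sum[a_j,Z_j]+Z_0,\qquad Z_j\in S^0_k,\quad Z_0\in S^1_k .$$
Apply $\tr$. The commutators are killed, and so is the left side, because $\sum y_lx_l=0$. So $u(t)=t^{p/2}\tr w_t$ satisfies
$$-C\sqrt t\,u(t)\le tu'(t)\le C\sqrt t\,u(t).$$
Gronwall's inequality, applied in each state, gives $C^{-1}u(1)\le u(t)\le Cu(1)$. Moreover $u(1)$ is invertible, since $\sum|\zeta_j\ra\la\zeta_j|\le Cw_1$. This proves (i) on $\HH$.

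Applying $\tr$ to \eqref{k2} now gives $t\partial_t(t^{p/2}\tr e^{-t\Delta})=O(\sqrt t)$. So the first two limits in (ii) exist, and the second is $p$ times the first. The formula $w_t=\frac1{(k-1)!}\int_0^\infty s^{k-1}e^{-s}e^{-st\Delta}ds$ shows that $\lim u(t)$ is a positive multiple of the first limit, which is therefore invertible. This limit is central in $R$, because $[e^{-t\Delta},f]\in S^1$ for $f\in\RR$. As $E$ is full, it is left multiplication by a central element $z\in A$.

Let $I'$ be the mirror image of the isometry $I$ of Lemma~\ref{scalar}. It is left-linear and lies in $\Op^0$. So $\tr Z=I'^*\tr(I'ZI'^*)I'$ for $Z$ on $L^2(A,\tau)$, and $e^{-t\Delta_0}-I'^*e^{-t\Delta}I'\in S^1$. The remaining assertions follow.
\end{proof}

\begin{cor}\label{nuclear}
The $C^*$-algebra $A$ is nuclear.
\end{cor}

\begin{proof}
The completely positive maps $a\mapsto t^{p/2}z^{-1}\tr'(e^{-t\Delta_0/2}ae^{-t\Delta_0/2})$ are uniformly bounded. They converge to the identity on $\A$, by Lemma~\ref{duhamel} and the mirror image of Proposition~\ref{weyl}. Cutting by spectral projections of $\Delta_0$ approximates each of them by completely positive maps which factor through matrix algebras.
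\end{proof}

The following lemma replaces the fact that the squares of $p$ Clifford generators add up to $p$.

\begin{lemma}\label{casimir}
As $t\to0$, $2t^{1+p/2}\sum e^{-t\nu_i}(de_i)^2\to pz$ in $L$.
\end{lemma}

\begin{proof}
Let $f\in\RR$ and $Z=f\D e^{-t\Delta}\in S^{-1}$. We claim that
\begin{equation}\label{tracial}
\tr_0[\D,Z]=O(t^{-(1+p)/2}).
\end{equation}
It suffices to check this with $\D$ replaced by each of the terms in Proposition~\ref{kappa}(b). For a term in $\Op^0$ it is clear. For $a\in\A$ and $P\in\Op^1$ we have $\tr_0[[a,P],Z]=-\tr_0[P,[a,Z]]$, and $[a,Z]\in S^0$. For the main term $\sum x_l\nabla(y_l)=\sum x_l\Delta y_l$, we use (a) and move $x_l$ and $y_l$ cyclically to get
$$\sum\tr_0[x_l\Delta y_l,Z]=\sum\tr_0\nabla(y_lZx_l)=\sum\tr_0\nabla\big(f[y_l,\D e^{-t\Delta}]x_l\big).$$
By the Leibniz rule and Lemma~\ref{duhamel}, the last argument of $\tr_0$ lies in $S^{-1}$. This proves \eqref{tracial}.

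For $\eta\in E$ we have $(da)\eta=i(\D\lambda_\eta-\lambda_{\D\eta})a$. So for $f=\lambda_{\eta'}\lambda_\eta^*$ we get, up to $O(t^{-(1+p)/2})$,
$$\sum e^{-t\nu_i}(\eta|(de_i)^2\eta')^{op}=\tr_0(\D f\D e^{-t\Delta})=\tr_0(f\Delta e^{-t\Delta}).$$
After multiplication by $2t^{1+p/2}$ this converges to $p\Phi(fz)=p(\eta|z\eta')^{op}$. Let $\eta$ and $\eta'$ run through the frame.
\end{proof}

\section{The Neighbourhood of the Diagonal}

\subsection{Kernels}

Let $\E$ be the Hilbert $A^{op}$-module obtained by completing the span of the operators $|\xi\ra\la\eta|$, $\xi,\eta\in E$, for the inner product $\la T,T'\ra=\tr_0(T^*T')$. The module action is $T\mapsto Tb^{op}$. By Lemma~\ref{Phi} the norm is equivalent to $\|\tr(T^*T)\|^{1/2}$.

This module is the tensor product of $\HH$ with the Morita equivalence conjugate to $E$, so $\K(\E)=\K(\HH)\otimes L^{op}$. Operators on $\HH$ act on $\E$ by composition on the left, and $L\otimes L^{op}$ acts as in Section~\ref{sec:cond}. On $L\otimes L^{op}$ we also use the $L^2$-norm $\|\cdot\|_2$ of the trace $\tau_L\otimes\tau_L$.

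To a finite family $Z=(Z_j)$ of smoothing maps $\A\to E$, indexed like the frame, we attach the kernel
$$\kk(Z)=\sum_{i,j}\rho_{Z_je_i}\rho_{\eta_j}^*\otimes e_i\in L\otimes A^{op}.$$
For a single smoothing operator $Z$ on $E$ we take $Z_j=Z\lambda_{\eta_j}$. Expanding $e_iy$ in the basis shows that
\begin{equation}\label{equiv}
(x\otimes y)\kk(Z)=\kk(xZy),\qquad x\in\LL,\ y\in\A .
\end{equation}

\begin{lemma}\label{kernel}
If $Z\in S^r$, then $t^{p/2}\kk(Z)$ has norm $O(t^{r/2})$ and $L^2$-norm $O(t^{r/2+p/4})$.
\end{lemma}

\begin{proof}
Expanding in the frame reduces us to $\sum Ze_i\otimes e_i$, with $Z\in S^r$ acting on $L^2(A,\tau)$. Its $L^2$-norm is bounded by a multiple of the Hilbert--Schmidt norm of $Z$. With $w=(1+t\Delta_0)^{-k/2}$, it equals $\sum Zw^{-1}e_i\otimes we_i$. By Cauchy--Schwarz its norm is at most $\|\tr'(Zw^{-2}Z^*)\|^{1/2}\|\tr w^2\|^{1/2}$. Now use Proposition~\ref{weyl} and its mirror image.
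\end{proof}

We define
\begin{align*}
g_t&=t^{p/2}\sum e^{-t\nu_i}e_i\otimes e_iz^{-1},& v_t&=-2t^{1+p/2}\sum e^{-t\nu_i}de_i\otimes e_iz^{-1},\\
h_t&=4t^2\partial_tg_t,& v'_t&=-2t^{1+p/2}\sum e^{-t\nu_i}e_i\otimes(de_i)z^{-1}.
\end{align*}
The first three are self-adjoint. On $\R^p$ they would be the Gaussian $e^{-|x-y|^2/4t}$ multiplied by $1$, by Clifford multiplication by $x-y$, and by $|x-y|^2$.

By Lemmas \ref{duhamel} and \ref{kernel}, $g_t$, $v_t$ and $h_t$ are $O(1)$, $O(\sqrt t)$ and $O(t)$ respectively. Up to errors smaller by a factor $\sqrt t$, they equal $t^{p/2}(1\otimes z^{-1})\kk(Z)$ for
\begin{equation}\label{lead}
Z=e^{-t\Delta},\qquad Z=-2it\D e^{-t\Delta},\qquad Z=2t(p+2t\partial_t)e^{-t\Delta}.
\end{equation}
By \eqref{equiv}, multiplying any of the three by $a\otimes1-1\otimes a$, $a\in\A$, also gains a factor $\sqrt t$. By self-adjointness this holds on either side.

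\subsection{Separation of Scales}

We need two estimates which say that a wide kernel is almost constant on the support of a narrow one.

Call a sequence $u=(u_i)$ in $\A$, depending on $t$, {\em $t$-smooth} if $\sum(Pu_i)(Pu_i)^*$ and $\sum(Pu_i)^*(Pu_i)$ are $O(t^{-m})$ for every $P\in\Op^m$, $m\ge0$, on $L^2(A,\tau)$. Suppose $Z\in S^0$ takes values in $L^2(A,\tau)$, and $(\chi_i)$ is an orthonormal basis of its domain. Then $(t^{p/4}Z\chi_i)$ is $t$-smooth, by Proposition~\ref{weyl}(i) and its mirror image.

\begin{lemma}\label{tame}
Let $u$ be $t$-smooth, and regard it as a row or a column of operators on $\HH$, acting on the left or on the right. Uniformly for $\ep\le t$, it is bounded in each $\ep$-Sobolev norm, and
$$[e^{-\ep\Delta},u]\in(\ep/t)^{1/2}S^0,$$
where $S^0$ refers to the parameter $\ep$.
\end{lemma}

\begin{proof}
By symmetry we need only treat the left action. Expanding in the two frames gives
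$$[\D,a]=\sum_{j,k}\partial_{jk}(a)T_{jk},\qquad T_{jk}=\rho_{\zeta_j}\rho_{\eta_k}^*\in\LL,\qquad\partial_{jk}=\lambda_{\zeta_j}^*(\D\lambda_{\eta_k}-\lambda_{\D\eta_k})\in\Op^1 .$$
By induction, $\D^ka$ is a finite sum of terms $P(a)Z$, with $P\in\Op^m$ and $Z\in\Op^{k-m}$ independent of $a$. Hence $\ep^{k/2}\D^ku(1+\ep\Delta)^{-k/2}$ is bounded by a sum of powers of $\ep/t$. Taking adjoints deals with the negative Sobolev norms.

Since $\sqrt t\,\partial_{jk}(u)$ is $t$-smooth, $[\D,u]$ is $O(t^{-1/2})$ in all these norms. So $\nabla(u)=\D[\D,u]+[\D,u]\D$ lowers the index by one with norm $O((\ep t)^{-1/2})$. Now apply Duhamel's formula.
\end{proof}

With the inner product $\Phi(f^*f')$, the algebra $R$ is a finitely generated projective Hilbert $A^{op}$-module. Define $W_t:R\to\E$ by
$$W_tf=(2t)^{p/4}e^{-t\Delta}z^{-1/2}f,\qquad\mbox{so that}\qquad W_t^*T=(2t)^{p/4}z^{-1/2}\tr(e^{-t\Delta}T).$$
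By Proposition~\ref{weyl}, $W_t^*W_t\to1$ as $t\to0$.

\begin{prop}\label{scales}
Uniformly for $\ep\le t\le1$,

{\bf (i)} $\|g_tg_\ep-g_\ep\|+\ep^{-p/4}\|g_tg_\ep-g_\ep\|_2\le C(\ep/t)^{1/2}+o(1)$ as $t\to0$;

{\bf (ii)} $\|g_\ep e^{-t\Delta}-(\ep/4t)^{p/4}W_\ep W_t^*\|\le C(\ep/t)^{p/4+1/2}$, as operators on $\E$.
\end{prop}

\begin{proof}
(i) We have $g_t=(1\otimes z^{-1})\sum u_i\otimes u_i$, where $u_i=t^{p/4}e^{-t\nu_i/2}e_i$ is $t$-smooth and $\sum u_i^2\to z$. By Lemma~\ref{tame},
$$\sum u_ie^{-\ep\Delta}u_i-e^{-\ep\Delta}\sum u_i^2\in(\ep/t)^{1/2}S^0 .$$
Apply $\kk$, and use \eqref{equiv}, \eqref{lead} and Lemma~\ref{kernel}.

(ii) Let $(\chi_i)$ be an eigenbasis for $\Delta$. For $T$ in the dense subspace of $\E$, write $e^{-t\Delta}T=\sum|\xi_i\ra\la\xi_i'|$ with $\xi_i=e^{-t\Delta}\chi_i$ and $\xi'_i=T^*\chi_i$. Then
\begin{align*}
g_\ep e^{-t\Delta}T&=\ep^{p/2}\sum\lambda_{\xi_i}e^{-\ep\Delta_0}\lambda_{\xi_i'}^*z^{-1},\\
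(\ep/4t)^{p/4}W_\ep W_t^*T&=\ep^{p/2}\sum e^{-\ep\Delta}\lambda_{\xi_i}\lambda_{\xi'_i}^*z^{-1}.
\end{align*}
Now $\lambda_{\xi_i}=\sum_j(\eta_j|\xi_i)^{op}\lambda_{\eta_j}$, and for each $j$ the sequence $t^{p/4}(\eta_j|\xi_i)$ is $t$-smooth. By Lemmas \ref{duhamel} and \ref{tame}, the row $(\lambda_{\xi_i}e^{-\ep\Delta_0}-e^{-\ep\Delta}\lambda_{\xi_i})_i$ is therefore a bounded row, of norm $O(t^{-p/4}(\ep/t)^{1/2})$, followed on the right by $w=(1+\ep\Delta_0)^{-k/2}$. Finally
$$\Big\|\tr\sum\lambda_{\xi_i'}w^2\lambda_{\xi'_i}^*\Big\|\le\|\tr w^2\|\,\|\tr(T^*T)\|\le C\ep^{-p/2}\|T\|^2 .$$
Multiplying these bounds gives (ii).
\end{proof}

\subsection{Gaussians}

For $\al>0$ put $t=\hbar^2/4\al$ and
$$G_\al=g_t,\qquad V_\al=v_t/\hbar,\qquad V'_\al=v'_t/\hbar,\qquad Y_\al=h_t/\hbar^2=-\partial_\al G_\al .$$
Let $\kappa'=\sum y_l\otimes x_l$ be the image of $\kappa$ under the flip, which is an anti-automorphism of $L\otimes L^{op}$.

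We call a bounded family $T$ of operators on $\E$ {\em localised} if $(a\otimes1-1\otimes a)T=O(\hbar)$ for each $a\in\A$. The four families above are localised. By Proposition~\ref{kappa}(a),
$$\kappa=\sum(1\otimes y_l-y_l\otimes1)(x_l\otimes1)=\sum(x_l\otimes1)(1\otimes y_l-y_l\otimes1).$$
So $\kappa T$ is $O(\hbar)$ for localised $T$, and likewise $\kappa'T$.

\begin{prop}\label{gauss}
{\bf (i)} If $T$ is localised, then
$$G_\al\kappa T=\hbar V_\al T+O(\hbar^2),\qquad G_\al\kappa'T=\hbar V'_\al T+O(\hbar^2).$$

{\bf (ii)} There are $*$-homomorphisms $F\mapsto F(X)$ and $F\mapsto F(X')$, from $C_0(\R)$ to $\AS(L\otimes A^{op})$ and to $\AS(A\otimes L^{op})$, such that
$$e^{-\al X^2}=e^{-\al X'^2}=G_\al,\qquad Xe^{-\al X^2}=V_\al,\qquad X'e^{-\al X'^2}=V'_\al .$$
\end{prop}

\begin{proof}
Let $\mathcal N^r$ be the space of families
$$\sum_j(a_j\otimes1-1\otimes a_j)O(\hbar^{r-1})+O(\hbar^r)$$
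in $L\otimes L^{op}$, with fixed $a_j\in\A$. It contains $\kappa\,O(\hbar^{r-1})$ and $\kappa^*O(\hbar^{r-1})$. Apply $\kk$ to Corollary~\ref{kheat}, and use \eqref{equiv} and \eqref{lead}. This gives
$$\kappa g_t-v_t\in\mathcal N^2,\qquad\kappa^*g_t-v_t\in\mathcal N^2,\qquad\kappa v_t-h_t\in\mathcal N^3 .$$
Take adjoints and multiply on the right by a localised $T$. Writing $\sim$ for equality up to $O(\hbar)$, we find
\begin{equation}\label{compress}
\hbar^{-1}G_\al\kappa^*T\sim V_\al T\sim\hbar^{-1}G_\al\kappa T,\qquad\hbar^{-1}V_\al\kappa^*T\sim Y_\al T .
\end{equation}
The relation for $\kappa'$ is obtained from $\kappa g_t-v_t\in\mathcal N^2$ by removing the factor $1\otimes z^{-1}$, applying the flip, and restoring the factor. This proves (i).

Each product in \eqref{compress} can be evaluated in a second way by passing to its adjoint:
\begin{align*}
V_\al G_{\al'}&\sim\hbar^{-1}G_\al\kappa G_{\al'}=\hbar^{-1}(G_{\al'}\kappa^*G_\al)^*\sim G_\al V_{\al'},\\
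Y_\al G_{\al'}&\sim\hbar^{-1}V_\al\kappa^*G_{\al'}=\hbar^{-1}(G_{\al'}\kappa V_\al)^*\sim V_\al V_{\al'} .
\end{align*}
The adjoint of the second relation gives $G_\al Y_{\al'}\sim V_\al V_{\al'}$. Hence in $\AS(L\otimes L^{op})$ the product $G_\al G_{\al'}$ has equal derivatives in $\al$ and $\al'$, and so depends only on $\al+\al'$. Let $\al\to0$ with the sum fixed. Proposition~\ref{scales}(i) then shows that $G_\al G_{\al'}=G_{\al+\al'}$.

So $G_\al$ is a bounded, norm continuous, self-adjoint semigroup. In a faithful representation it equals $e^{-\al Y}$ on the closure of its range, for some $Y\ge0$. The relations just proved say that $V_\al=XG_\al$ for a self-adjoint $X$ with $X^2=Y$. This gives the first homomorphism.

The second is its image under the flip. Indeed $z\otimes1$ and $1\otimes z$ agree asymptotically on localised families, so in the asymptotic algebra the flip fixes $G_\al$ and takes $V_\al$ to $V'_\al$.
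\end{proof}

\section{The Harmonic Oscillator}

\subsection{The Commutation Relations}

If $p$ is even, we grade $\E$ by $\gamma=\Gamma\otimes\Gamma$. If $p$ is odd, we replace $\E$ and the module $R$ by their tensor products with $\C^2$, tensor each of $\D,\kappa,\kappa',V_\al,V'_\al$ with the Pauli matrix $\sigma_1$, and put $\gamma=\sigma_3$. In both cases these five operators are odd.

Let $\BB=\AS(\End\E)$, represented faithfully on a Hilbert space $\V$. The homomorphism $F\mapsto F(\hbar\D)$ defines a self-adjoint operator $Q$ on a closed subspace of $\V$. Put $K_\theta=e^{-\theta\hbar^2\Delta}$, which represents $e^{-\theta Q^2}$, and let
$$\Pi_1=\lim_{\al\to0}G_\al,\qquad\Pi_2=\lim_{\theta\to0}K_\theta$$
be the strong limits. Thus $X$ and $X'$ act on $\Pi_1\V$, and $Q$ acts on $\Pi_2\V$. If $T$ and $[\hbar\D,T]$ are bounded families, then $T$ commutes with $\Pi_2$ and preserves $\dom Q$. Put $N_0=-\sum dy_l\otimes x_l$, so that $[\D,\kappa']=iN_0$.

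\begin{lemma}\label{rel}
The projections $\Pi_1$ and $\Pi_2$ commute, and $\V_0=\Pi_1\Pi_2\V$ reduces $Q$, $X$ and $X'$. In $\V_0$, the dense subspace $\U=\dom Q\cap\dom X$ is invariant under $G_\al$ and $K_\theta$, and on $\U$
\begin{equation}\label{shear}
QG_\al=G_\al(Q+2i\al X),\qquad XK_\theta=K_\theta(X-2i\theta Q).
\end{equation}
If $N$ is the compression of $N_0$ to $\V_0$, then
\begin{equation}\label{ccr}
\la Q\phi,X'\psi\ra-\la X'\phi,Q\psi\ra=i\la\phi,N\psi\ra,\qquad\phi,\psi\in\U .
\end{equation}
\end{lemma}

\begin{proof}
Directly from the definitions,
\begin{gather}
[\hbar\D,G_\al]=2i\al V_\al,\qquad[\hbar\D,V'_\al]=i(1\otimes z^{-1})N_\al,\label{exact}\\
\mbox{where}\quad N_\al=2t^{1+p/2}\sum e^{-t\nu_i}de_i\otimes de_i .\notag
\end{gather}
By Lemma~\ref{casimir}, $N_\al$ is bounded. So $G_\al$ and $V'_\al$ commute with $\Pi_2$. Since $\|\al V_\al\|\le\sqrt\al$ in $\BB$, the projection $\Pi_1$ commutes with functions of $Q$.

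Let $T$ be localised. Letting $\al\to0$ in Proposition~\ref{gauss}(i) shows that $\Pi_1T$ maps into $\dom X=\dom X'$, and that
\begin{equation}\label{Xkappa}
X\Pi_1T=\Pi_1(\kappa T/\hbar),\qquad X'\Pi_1T=\Pi_1(\kappa'T/\hbar).
\end{equation}
The families $(\hbar\D)^kK_\theta G_\al$ are localised. Since $[x_l,K_\theta]=O(\hbar)$ and $G_\al$ is localised,
$$[\kappa,K_\theta]G_\al=\sum([x_l,K_\theta]\otimes y_l)G_\al=\sum x_lK_\theta y_lG_\al+O(\hbar^2).$$
By \eqref{k1}, $\hbar^{-1}\sum x_lK_\theta y_l$ equals $-2i\theta QK_\theta+\sum[a_j,Z_j]$ in $\BB$, where the $Z_j$ are bounded families of operators on $\HH$. These commute with $1\otimes a_j$, which agrees with $a_j\otimes1$ on $\Pi_1\V$. So $\Pi_1[a_j,Z_j]G_\al=0$.

Thus $[X,K_\theta]=-2i\theta QK_\theta$ on a core for $X$, and hence on $\dom X$. The right side is $O(\sqrt\theta)$, so $\Pi_2$ reduces $X$. Together with \eqref{exact} this proves \eqref{shear} and the invariance of $\U$.

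For $\psi$ in the range of $K_\theta G_\al$, Equation \eqref{ccr} follows from \eqref{Xkappa} and $[\D,\kappa']=iN_0$. By \eqref{shear}, $K_\theta G_\al\psi\to\psi$ in the graph norm of $\U$ as $\al,\theta\to0$, so \eqref{ccr} holds in general.
\end{proof}

From now on we work in $\V_0$, and write $Y=X^2=X'^2$. By \eqref{ccr}, $N$ is self-adjoint. On $\R^p$ it would be $\sum c_j\otimes c_j$, for Clifford generators $c_j$.

\begin{lemma}\label{number}
The operator $N$ commutes with $\gamma$, $Y$ and $Q^2$. It satisfies $\|N\|\le p$, and on $\U$
$$NX'+X'N=-2X,\qquad NX+XN=-2X' .$$
\end{lemma}

\begin{proof}
The element $N_0$ is even, and it commutes with $K_\theta$ in $\BB$ by regularity. So $N$ commutes with $\gamma$ and $Q^2$.

Compute the commutator of $Q$ with $V'_\al=G_\al X'=X'G_\al$ in two ways, using \eqref{shear} and \eqref{ccr}. On $\V_0$ the operators $z\otimes1$ and $1\otimes z$ agree, and we denote them by $z$. We get
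\begin{equation}\label{Nalpha}
z^{-1}N_\al=G_\al N+2\al XX'G_\al=NG_\al+2\al X'XG_\al .
\end{equation}
So $[N,G_\al]$ commutes with $G_\al$. By the Kleinecke--Shirokov theorem, \cite{Kl}, it is quasinilpotent. It is also skew-adjoint, so it is zero, and $N$ commutes with $Y$.

For self-adjoint $x$ we have $\pm2\,x\otimes x\le x^2\otimes1+1\otimes x^2$. So Lemma~\ref{casimir} gives $\pm N_\al\le pz$ on $\V_0$. By \eqref{Nalpha}, $N_\al\to zN$ strongly as $\al\to0$. Hence $zN$ is self-adjoint, $N$ commutes with $z$, and $\pm N\le p$.

On $G_\al\U$, Equation \eqref{ccr} gives $[Q,Y]=i(NX'+X'N)$, while differentiating \eqref{shear} in $\al$ gives $[Q,Y]=-2iX$. This is the first identity.

For the second, put $X_0=X'+\frac12(NX+XN)$. It is the product of $Y^{1/2}$ with a bounded self-adjoint operator commuting with $Y$. On the span of the ranges of the $Q^kK_\theta G_\al$, Equation \eqref{ccr} gives $[Q^2,X']=i(QN+NQ)$. So by Duhamel's formula $[X',K_\theta]=i\theta(QN+NQ)K_\theta$. Comparing with \eqref{shear}, we see that $X_0$ commutes with $K_\theta$.

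Let $e$ be the spectral projection of $|X_0|$ for an interval $[c,\infty)$, $c>0$. Then $e$ commutes with $Y$ and $Q^2$, and $\|X\psi\|\ge c'\|\psi\|$ on $e\,\U$ for some $c'>0$. The relations \eqref{shear} extend by analyticity and continuity to imaginary $\al$ and $\theta$. For $s>0$ they give
$$XK_{is}G_{i/4s}=2sK_{is}G_{i/4s}Q .$$
The unitary $K_{is}G_{i/4s}$ preserves $e\,\U$. So $c'\|\psi\|\le2s\|Q\psi\|$ for $\psi\in e\,\U$ and every $s>0$. Hence $e=0$, and so $X_0=0$.
\end{proof}

\subsection{The Ground States}

Let $H$ be the self-adjoint operator of the closed form $\|Q\psi\|^2+\|X\psi\|^2$ on $\U$. Let $P\in\BB$ be the projection $W_tW_t^*$ with $t=\hbar^2/2$.

\begin{prop}\label{mehler}
For $s>0$, with $\al=\frac12\tanh s$ and $\theta=\frac12\sinh2s$,
\begin{equation}\label{meh}
e^{-sH}=G_\al K_\theta G_\al .
\end{equation}
We have $H\ge p$, and $p$ is an isolated point of the spectrum of $H$, with spectral projection $P$.
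\end{prop}

\begin{proof}
Let $M(s)$ be the right side of \eqref{meh}. It preserves $\U$ and tends strongly to $1$ as $s\to0$. Differentiate in $s$, and use \eqref{shear} to move all factors $Q$ and $X$ to the left of $M(s)$. For $\phi,\psi\in\U$ we find
$$-\partial_s\la\phi,M\psi\ra=\dot\al\la X\phi,XM\psi\ra+\dot\theta\la\ell_1^*\phi,\ell_1M\psi\ra+\dot\al\la\ell_2^*\phi,\ell_2M\psi\ra,$$
where $\ell_1=Q-2i\al X$ and $\ell_2=(\cosh2s)X+2i\theta Q$, and $\ell_j^*$ is the formal adjoint. A direct calculation in the tensor square of the span of $Q$ and $X$ gives
$$\dot\al\,X\otimes X+\dot\theta\,\ell_1\otimes\ell_1+\dot\al\,\ell_2\otimes\ell_2=Q\otimes Q+X\otimes X .$$
So $M(s)\psi$ solves the heat equation for $H$, which proves \eqref{meh}.

Write $M(s)=(G_\al K_{\theta/2})(G_\al K_{\theta/2})^*$, and apply Proposition~\ref{scales}(ii) with $\ep=\hbar^2/4\al$ and $t=\theta\hbar^2/2$. Since $4t/\ep=8\al\theta=4\sinh^2s$, for large $s$ we get
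$$(2\sinh s)^pM(s)=W_\ep W_\ep^*+O(\theta^{-1/2})\quad\mbox{in }\BB .$$
As $s\to\infty$ we have $\al\to\frac12$. Hence $e^{-s(H-p)}\to P$ in norm, which proves the remaining claims.
\end{proof}

Define
$$B=Q-i\gamma X',\qquad n=\tfrac12(p-\gamma N),\qquad U=e^{i\pi n}.$$
By Lemma~\ref{number} and \eqref{meh}, $n$ is positive and commutes with $H$.

\begin{prop}\label{gap}
The operator $B$ is self-adjoint on $\U$, and
$$B^2=(H-p)+2n,\qquad UB=-BU .$$
Zero is isolated in the spectrum of $B$. The kernel projection $P_0$ lies in $\AS(\K(\E))$, as does $F(B)$ for every $F\in C_0(\R)$.
\end{prop}

\begin{proof}
By \eqref{ccr}, $\|B\psi\|^2=\|Q\psi\|^2+\|X\psi\|^2-\la\psi,\gamma N\psi\ra$, so $B$ is closed on $\U$. If $\phi\in\dom B^*$, then \eqref{shear} shows that $G_\al\phi\in\U$ and that $BG_\al\phi=G_\al B^*\phi+2i\al V_\al\phi$. This tends to $B^*\phi$ as $\al\to0$. So $B$ is self-adjoint, with the stated square.

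Lemma~\ref{number} gives $[n,X'\pm\gamma X]=\pm(X'\pm\gamma X)$. Hence $U$ anticommutes with $X'$ and $X$. It commutes with $K_\theta$, so by \eqref{shear} it anticommutes with $Q$, and therefore with $B$.

On the spectral subspace where $B^2\le1/2$ we have $n\le1/4$, so $\|U-1\|<1$ there. This subspace is invariant under $B$ and $U$, which anticommute. Hence $B$ vanishes on it.

Finally, $e^{-B^2}=e^{\gamma N}e^{-H}$ and $Be^{-B^2}$ lie in $\AS(\K(\E))$, by \eqref{meh} and \eqref{shear}. The rest follows by functional calculus.
\end{proof}

\subsection{Counting the Zero Modes}

Let $\Tr_\E=\Tr\otimes\tau_L$ be the trace on $\K(\E)$. It is faithful, and it takes the value $1$ on the projection onto a unitarily embedded copy of $A^{op}$. A projection in $\AS(\K(\E))$ lifts, for small $\hbar$, to a continuous family of projections. Their trace is constant, and we call it the {\em rank}.

\begin{prop}\label{count}
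We have $\operatorname{rank}P=2^p\operatorname{rank}P_0$.
\end{prop}

\begin{proof}
We first define a trace on a suitable ideal. Call a bounded family {\em tight} if, in the limit superior of the Hilbert--Schmidt norm of $\Tr_\E$, it can be approximated arbitrarily well by bounded families of bounded trace norm. Tight families form an ideal. By discarding small singular values, one sees that a sum of products of two tight families which tends to zero in norm also tends to zero in trace norm.

Fix a state $\omega$ on $\AS(\C)$ which is invariant under the dilations of $\hbar$. Then $\Tr_\omega=\omega\circ\Tr_\E$ is a well defined positive trace on the ideal of $\BB$ spanned by products of two tight families. On projections in $\AS(\K(\E))$ it is the rank.

For $\ell\in L\otimes L^{op}$ we have
\begin{equation}\label{trl}
\Tr_\E(\ell K_\theta)=(\tau_L\otimes\tau_L)\big(\ell\,(\tr'e^{-\theta\hbar^2\Delta}\otimes1)\big),
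\end{equation}
and $(\theta\hbar^2)^{p/2}\tr'e^{-\theta\hbar^2\Delta}\to z^{op}$ in norm. By Lemma~\ref{kernel}, $G_\al$ and $V_\al$ have $L^2$-norm $O(\hbar^{p/2})$. So $G_\al K_\theta$ is bounded in Hilbert--Schmidt norm, and by \eqref{exact} so is $\hbar\D G_\al K_\theta$. Combining this with Proposition~\ref{scales}(i), we see that $K_\ep G_\ep G_\al K_\theta$ approximates $G_\al K_\theta$ in Hilbert--Schmidt norm as $\ep\to0$. The approximants have bounded trace norm, so $G_\al K_\theta$ is tight. In particular $e^{-sH}$ lies in the domain of $\Tr_\omega$.

Let $F$ be a polynomial. On $\V_0$ we have $G_\al N_0G_\al=NG_{2\al}$. So $F(n)G_\al$ is represented by a sum of products of $\gamma$, $N_0$ and Gaussians, each beginning and ending with a Gaussian. This is a family in $L\otimes L^{op}$ (tensored with $M_2(\C)$ if $p$ is odd) of $L^1$-norm $O(\hbar^p)$. By \eqref{trl}, the number
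$$\Tr_\omega\big(K_{\theta/2}F(n)G_\al K_{\theta/2}\big)$$
is proportional to $\theta^{-p/2}$. Dilating $\hbar$ fixes $\gamma$ and $N_0$, and replaces $(\al,\theta)$ by $(\al/\lambda^2,\lambda^2\theta)$. So this number depends only on $\al\theta$, and is a constant times $(\al\theta)^{-p/2}$.

By \eqref{meh}, $\Tr_\omega(F(n)e^{-sH})$ is therefore a constant times $(\sinh s)^{-p}$. We find the constant by letting $s\to\infty$ and using Proposition~\ref{mehler}:
\begin{equation}\label{part}
\Tr_\omega\big(F(n)e^{-s(H-p)}\big)=(1-e^{-2s})^{-p}\,\Tr_\omega(F(n)P).
\end{equation}
This extends to all continuous $F$.

Since $U$ anticommutes with $B$, the derivative of $\Tr_\omega(Ue^{-sB^2})$ vanishes. Letting $s\to\infty$, we see that its value is $\operatorname{rank}P_0$, because $n=0$ on the kernel of $B$. Let $m$ be the positive measure on $[0,p]$ defined by $\int F\,dm=\Tr_\omega(F(n)P)$. Then \eqref{part} gives
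$$\int e^{i\pi x}e^{-2sx}dm(x)=(1-e^{-2s})^p\operatorname{rank}P_0,\qquad s>0 .$$
By uniqueness of Laplace transforms, $m=\operatorname{rank}P_0\cdot\sum_j\binom pj\delta_j$. The total mass of $m$ is $\operatorname{rank}P$.
\end{proof}

One zero mode can be written down. Put $t=\hbar^2/2$ and $w_0=\hbar^{p/2}e^{-t\Delta}\in\E$, tensored with the even basis vector of $\C^2$ if $p$ is odd. By Proposition~\ref{weyl}, $\la w_0,w_0\ra$ converges to $\Phi(z)$, which is central and invertible. Let $w=w_0\Phi(z)^{-1/2}$, and let $P_1\in\AS(\K(\E))$ be the projection onto $wA^{op}$. It is even and has rank one.

\begin{lemma}\label{vacuum}
We have $P_1\le P_0$.
\end{lemma}

\begin{proof}
Clearly $P_1\le P$. Using cyclicity of $\tr_0$, regularity, and Proposition~\ref{kappa}(c),
$$\la w_0,N_0w_0\ra=-\hbar^p\sum\tr_0(x_le^{-t\Delta}dy_l\,e^{-t\Delta})=p\la w_0,w_0\ra+O(\hbar).$$
So $P_1nP_1=0$. As $n\ge0$, this gives $nP_1=0$, and hence $B^2P_1=0$.
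\end{proof}

\section{Poincar\'e Duality}\label{sec:pd}

By the first order condition, $\D$ defines a class $\mu\in KK^p(A\otimes A^{op},\C)$. In $E$-theory it is represented by $F\otimes a\otimes b^{op}\mapsto F(\hbar\D)ab^{op}$.

If $p$ is odd, the homomorphism $F\mapsto F(X')$ of Proposition~\ref{gauss} defines a class in $K_1(A\otimes L^{op})$. If $p$ is even we grade $L$ by $\Gamma$, and $F\mapsto F(-i(1\otimes\Gamma)X')$ defines a class in $K_0(A\otimes L^{op})$. The Morita equivalence between $L$ and $A$ turns either class into an element
$$\beta\in KK^p(\C,A\otimes A^{op}).$$
In the odd case we choose the sign of $\beta$ to match our convention for the Pauli matrices.

The algebra $A^{op}$ acts on $\E$ by $T\mapsto b^{op}T$. This action commutes with $L\otimes L^{op}$, and it commutes asymptotically with functions of $\hbar\D$.

\begin{prop}\label{product}
The product $\beta\otimes_A\mu\in E(A^{op},A^{op})$ is represented by the homomorphism $A^{op}\to\AS(\K(\E))$, $b^{op}\mapsto P_0b^{op}$, with grading $\gamma$.
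\end{prop}

\begin{proof}
Form the product using the parameter $\hbar_1$ for $\mu$ and $\hbar_2$ for $\beta$. By \eqref{exact}, the commutators of $\hbar_1\D$ with $G_1$ and $V'_1$, the latter taken at $\hbar_2$, are $O(\hbar_1/\hbar_2)$. So we obtain an asymptotic morphism along every path on which $\hbar_2\to0$ and $\hbar_1/\hbar_2\to0$. Any two such paths are homotopic, so we may use any of them. We take $\hbar_1=\hbar/r$ and $\hbar_2=r\hbar$, with $r$ tending to infinity slowly as $\hbar\to0$.

Put $X''=-i\gamma X'$. Let $\mathcal J\subset\AS(\K(\E))$ be the separable $C^*$-algebra generated by the elements $F(Q)F'(X'')$ and $F(B)$, for $F,F'\in C_0(\R)$. It commutes with $A^{op}$, and so defines a class in $E(\mathcal J\otimes A^{op},\K(\E))$. By \eqref{comult} and our choice of path, $\beta\otimes_A\mu$ is the product of this class with the asymptotic morphism $\Psi_r:C_0(\R)\to\mathcal J$, $r\to\infty$, given by
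\begin{align*}
\Psi_r(F_0)&=F_0(Q/r)F_0(X''/r),\\
\Psi_r(F_1)&=F_1(Q/r)F_0(X''/r)+F_0(Q/r)F_1(X''/r).
\end{align*}

Put $s=r^{-2}$. By \eqref{meh},
$$F_0(B/r)=G_\al K_\theta G_\al e^{s\gamma N},\qquad F_1(B/r)=\sqrt s\,(Q+X'')F_0(B/r),$$
where $\al=s/2+O(s^3)$ and $\theta=s+O(s^3)$. By \eqref{exact} and \eqref{Nalpha}, the commutators of $\sqrt sQ$ with $G_\al$ and with $\sqrt sV'_\al$ are $O(s)$. Hence $F_j(B/r)-\Psi_r(F_j)\to0$ for $j=0,1$.

So $\Psi$ has the same class as the homomorphism $F\mapsto F(B)$. Since zero is isolated in the spectrum of $B$, letting $r\to0$ in $F(B/r)$ gives a homotopy from this homomorphism to $F\mapsto F(0)P_0$.
\end{proof}

We can now state and prove our main result.

\begin{thm}\label{main}
Let $(\A,\HH,\D)$ be a unital spectral triple satisfying Conditions \ref{c1} to \ref{c5}. Then $A$ is nuclear. If $\HH$ has constant centre-valued dimension $\mathsf m$ over $A''$, then $\mathsf m\ge2^{[p/2]}$. If equality holds, that is, if Condition~\ref{c6} is satisfied, then
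$$[\D]\in KK^p(A\otimes A^{op},\C)$$
is a fundamental class.
\end{thm}

\begin{proof}
Nuclearity is Corollary~\ref{nuclear}, and it allows us to identify $KK$-theory with $E$-theory.

Suppose that $\HH$ has dimension $\mathsf m$. Conjugating by $J$, it has the same dimension as a left module. Let $(q_{jk})$ be a projection over $\A$ which describes the left module $E$. The $A^{op}$-module $R$ is the range of this projection acting on copies of the conjugate of $E$, so its rank is $\tau_L(\sum q_{jj})$. Since $\tau_L$ is a normal trace on $A''$, this equals $\mathsf m\tau_L(1)=\mathsf m^2$.

Thus $P$ has rank $\mathsf m^2$ if $p$ is even and $2\mathsf m^2$ if $p$ is odd. By Proposition~\ref{count},
$$\operatorname{rank}P_0=\mathsf m^2/4^{[p/2]}.$$
Lemma~\ref{vacuum} shows that this is at least $1$.

If $\mathsf m=2^{[p/2]}$, then $P_0-P_1$ is a projection of rank zero. As $\Tr_\E$ is faithful, $P_0=P_1$. The even vector $w$ is asymptotically a unit vector, and $b^{op}w-wb^{op}\to0$ for all $b\in A$. So $w$ identifies $b^{op}\mapsto P_1b^{op}$ with the identity of $A^{op}$. By Proposition~\ref{product}, $\beta\otimes_A\mu=1_{A^{op}}$.

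Conjugation by $J$ shows that $(\A^{op},\HH,\D)$ satisfies the same conditions. Applying what we have proved to this triple gives $\beta'$ with $\beta'\otimes_{A^{op}}\mu=1_A$.
\end{proof}

\begin{cor}\label{maincor}
Let $(\A,\HH,\D)$ be a unital type I spectral triple of dimension $p\geq1$. Suppose it satisfies the dimension, regularity, finiteness, first order, spin$^c$ and reality conditions of \cite{PRS}, with Connes' formula for the inner product, together with Conditions \ref{c5} and \ref{c6}. Then $\D$ induces isomorphisms
$$K_j(A)\cong K^{j+p}(A^{op}).$$
If in addition $A$ satisfies the universal coefficient theorem, then $K_*(A)$ is finitely generated, and the intersection form is unimodular on $K_*(A)$ modulo torsion.
\end{cor}

\begin{proof}
Lemma~\ref{strong} supplies Condition~\ref{c4}, so Theorem~\ref{main} applies. An algebra which has a dual, and which together with its dual satisfies the universal coefficient theorem, has finitely generated $K$-theory, \cite{KPW}. The same coefficient theorem then identifies $K^*(A^{op})$ modulo torsion with $\operatorname{Hom}(K_*(A^{op}),\Z)$.
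\end{proof}

{\bf Remark} The closedness and irreducibility conditions of \cite{PRS} were not used. Nor was any reconstruction theorem, so even for commutative $\A$ the argument obtains the duality without first producing charts.

{\bf Example} The Morita condition does not imply duality when $\A$ is noncommutative. Let $\A=C^\infty(S^1,M_2(\C))$ and $\HH=L^2(S^1,M_2(\C))\otimes\C^2$, with $J(a\otimes v)=a^*\otimes\bar v$. Let $T=\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2$ act on the left, and put
$$\D=-i\frac{d}{dx}+T-JTJ .$$
This is a real, first order, finite, regular and closed triple of dimension one. It is oriented by the cycle $e^{-ix}\otimes e^{ix}$, whose entries commute with $T$.

No nonzero combination of $\sigma_1$ and $\sigma_2$ is central. So the commutators $[T,a]$ generate the bimodule $\A\otimes\operatorname{span}\{\sigma_1,\sigma_2\}$, and $\mathcal C_\D(\A)=\A\otimes M_2(\C)=\LL$. Thus the spin$^c$ condition holds. An operator commuting with $\A$ and $\D$ is then right multiplication by a constant matrix which commutes with $\sigma_1$ and $\sigma_2$. So the triple is irreducible, and all nine conditions of \cite{PRS} are satisfied.

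However $\D$ is a bounded perturbation of two copies of $-i\,d/dx$. The map $K_0(A)\to K^1(A^{op})$ is therefore multiplication by $\pm2$ on $\Z$, and duality fails. Here $\mathsf m=2$, so Condition~\ref{c6} cannot be dropped from Theorem~\ref{main}.

\end{document}
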